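\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\pa}{\partial}

\title{A monotone energy for a system of quasi-linear wave equations
in $3$D satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global existence theorem of Hidano and
Yokoyama for a quasi-linear wave system with the weak null condition,
under the same hypotheses and with the same estimates.
The proof shows that one weighted energy is non-increasing in time.
The space-time term produced by Alinhac's ghost weight controls one more
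vector field than the energy does, and for this reason a single trilinear
Sobolev inequality estimates all the error terms.
Only the local existence theory and the Sobolev embedding theorem are
taken for granted.
\end{abstract}

\section{Introduction}

Hidano and Yokoyama \cite{HY} considered the following system for
$u=(u_1,u_2)$ on $(0,\infty)\times\R^3$:
\begin{equation}\label{sys}
\Box u_j
+\sum_{k=1}^2G_j^{kj,\alpha\beta\gamma}
(\pa_\gamma u_k)(\pa^2_{\alpha\beta}u_j)
+\sum_{1\le k\le l\le2}H_j^{kl,\alpha\beta}
(\pa_\alpha u_k)(\pa_\beta u_l)=0,\quad j=1,2.
\end{equation}
We write $\Box=\pa_t^2-\Delta$ and $\pa_0=\pa_t$, and we sum repeated Greek
indices from $0$ to $3$. The coefficients are real constants, and
$G_j^{kj,\alpha\beta\gamma}$ is symmetric in $\alpha,\beta$.
An array $G$ or $H$ satisfies the \emph{null condition} of Christodoulou
\cite{Ch} and Klainerman \cite{Kl86} if
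\[
G^{\alpha\beta\gamma}X_\alpha X_\beta X_\gamma=0,
\quad\mbox{respectively}\quad
H^{\alpha\beta}X_\alpha X_\beta=0,
\]
whenever $X_0^2=X_1^2+X_2^2+X_3^2$. The hypothesis of \cite{HY} is that
\begin{equation}\label{null}
\mbox{$G_j^{kj}$ and $H_j^{kl}$ satisfy the null condition
for $(j,k)\ne(2,1)$.}
\end{equation}
Thus $G_2^{12}$, $H_2^{11}$, $H_2^{12}$ are arbitrary. Such a system
satisfies the weak null condition of Lindblad and Rodnianski \cite{LR03}.

Let $Z_0,\dots,Z_{10}$ be the vector fields
\[
\pa_\alpha,\qquad \Omega_{ik}=x_i\pa_k-x_k\pa_i\ \ (i<k),\qquad
L_i=x_i\pa_t+t\pa_i,\qquad S=t\pa_t+x\cdot\nabla,
\]
and let $Z^a$ denote a product of $|a|$ of them. We allow every order of the
factors. Since the $Z_i$ span a Lie algebra, fixing the order would give
equivalent norms. With $\pa v=(\pa_tv,\nabla v)$, $r=|x|$ and
$\langle s\rangle=(1+s^2)^{1/2}$, put
\[
W_\kappa(v(t))=\sum_{|a|\le\kappa-1}
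\Bigl(\frac12\int_{\R^3}|\pa Z^av(t,x)|^2dx\Bigr)^{1/2},
\qquad T_i=\pa_i+\frac{x_i}{r}\pa_t .
\]
At $t=0$ the higher time derivatives of $u$ are computed from \eqref{sys}.
The main result of \cite{HY}, Theorem 1.4 there, reads as follows.

\begin{theorem}[Hidano--Yokoyama]\label{main}
Assume \eqref{null} and fix $\eta,\delta>0$. There are $C>0$ and
$\varepsilon\in(0,1)$, determined by $\eta$, $\delta$ and the coefficients
alone, with the following property. For all $C_0^\infty$ data with
$W_4(u_1(0))+W_4(u_2(0))<\varepsilon$, the system \eqref{sys} has a unique
global smooth solution, and for all $t,T>0$
\begin{align}\label{est}
&W_4(u_1(t))+(1+t)^{-\delta}W_4(u_2(t))\\
&\quad+\sum_{i=1}^3\sum_{|a|\le3}
\bigl\|\langle t-r\rangle^{-1/2-\eta}T_iZ^au_1
\bigr\|_{L^2((0,\infty)\times\R^3)}\notag\\
&\quad+(1+T)^{-\delta}\sum_{i=1}^3\sum_{|a|\le3}
\bigl\|\langle t-r\rangle^{-1/2-\eta}T_iZ^au_2
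\bigr\|_{L^2((0,T)\times\R^3)}\notag\\
&\le C\bigl(W_4(u_1(0))+W_4(u_2(0))\bigr).\notag
\end{align}
\end{theorem}

In particular, $\varepsilon$ does not depend on the support of the data.
The theorem is stated in \cite{HY} for $\eta,\delta<1/6$. This makes no
difference, because the left side of \eqref{est} is non-increasing in both
parameters.

Our aim is a simpler proof of Theorem \ref{main}. A few more lines will then
bound the next energy, which need not be small.

\begin{theorem}\label{high}
If $\varepsilon$ is taken small enough in Theorem $\ref{main}$, then also
\[
W_5(u_1(t))+(1+t)^{-\delta}W_5(u_2(t))
\le C\bigl(W_5(u_1(0))+W_5(u_2(0))\bigr),\quad t>0.
\]
\end{theorem}

For $u_2\equiv0$ the two theorems give the scalar result
\cite[Theorem 1.5]{HY}, which refines a theorem of Alinhac
\cite[p.~94]{Al10}.

We know of two earlier proofs, both based on the ghost weight of Alinhac
\cite{Al01,Al10}. The proof in \cite{HY} establishes a separate linear energy
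inequality for each equation. It then estimates the nonlinear terms inside
and outside $r=t/2+1$, in several cases according to the distribution of the
vector fields, by two weighted Sobolev inequalities and a trace inequality.
A dyadic decomposition in time and a bootstrap on space-time norms close the
argument. Hidano and Zha \cite{HZ} dispense with the boosts $L_i$ and admit a
larger class of data, at the price of adding the Klainerman--Sideris
inequality and a weighted local energy estimate. We do not recover these
refinements. For other methods, applied under other hypotheses, see
\cite{Keir,MS} on the weak null condition and \cite{FM,ZZ} on the null
condition.

Our proof uses the classical identity
\[
\sum_{i=0}^{10}(Z_iv)^2
=\langle t-r\rangle^2|\pa v|^2+2tr\sum_{i=1}^3(T_iv)^2
\]
in both directions. As a bound for $T_iv$, it gives Klainerman's estimate for
null forms, which gains a factor $t^{-1}$ and costs one vector field. As a
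bound for $Z_iv$, it shows that the space-time term of the ghost weight
method, together with a weak damping term, controls $Z^au$ for
$1\le|a|\le4$ in a weighted $L^2$ norm. This pays the cost at all orders at
once. The earlier proofs reserve the space-time term for factors of top
order and need separate decay estimates for the others; here no such
distinction arises. We obtain one differential inequality,
\[
\cE'+\delta\cD\le C\cE^{1/2}\cD,
\]
where $\cE^{1/2}$ is equivalent to the first line of \eqref{est} and
$\int\cD\,dt$ controls the squares of the next two lines. For small data
$\cE$ is therefore non-increasing, and the theorem follows.

It is this use of the identity, and the resulting reduction, that we believe
to be new. The tools are known. The ghost weight is Alinhac's, and the rates
$1$ for $u_1$ and $(1+t)^\delta$ for $u_2$ come from \cite{HY}. A ghost weight
multiplied by a negative power of $t$ appears in Dong \cite{Dong}.
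Differential inequalities of the above form are familiar from dissipative
equations; see, e.g., \cite{MN}. Lemmas \ref{comm} and \ref{ident} below are
standard \cite{Kl86,Hor,Al10}. Lemma \ref{sob} is a trilinear form of the
inequalities of Klainerman \cite{Kl87} and Ginibre--Velo \cite{GV}, with a
weight as in \cite{LR10}, and it has the usual proof by rescaling.

Section 2 contains these three lemmas with their proofs. Theorem \ref{main}
is proved in Section 3 and Theorem \ref{high} in Section 4.

\section{Preliminaries}

Throughout, $t\ge0$, and the constants implied by $\lesssim$, $\simeq$ and
$O(\cdot)$ depend at most on $\delta$ and the coefficients. Set
\[
\mu=\langle t-r\rangle,\qquad\lambda=(1+t^2+r^2)^{1/2}.
\]
Then $\lambda^2=\mu^2+2tr$, $\mu\le\lambda$ and $1+t\le2\lambda$.
We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ at a fixed time. For scalar-
or vector-valued $f$, let
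\[
|f|_n=\Bigl(\sum_{|a|\le n}|Z^af|^2\Bigr)^{1/2},\qquad
\|f\|_n=\bigl\|\,|f|_n\bigr\|.
\]
Let $Zv=(Z_0v,\dots,Z_{10}v)$ and $Tv=(T_1v,T_2v,T_3v)$.
For each $i$ we have $[\pa_\alpha,Z_i]=A_\alpha^\beta\pa_\beta$, where the
constant matrix $A$ is zero, the identity, or the generator of a rotation or
a boost. Hence
\[
|\pa v|_n^2\simeq\sum_{|a|\le n}|\pa Z^av|^2,\qquad
W_{n+1}(v)\simeq\|\pa v\|_n,
\]
while $|Zv|_n^2=\sum_{|a|\le n}|ZZ^av|^2$ by definition.

For a smooth solution $u$ of \eqref{sys}, define the symmetric arrays $h_j$,
$g_j$ and the operator $P_j$ by
\[
h_j^{\alpha\beta}=\sum_{k=1}^2G_j^{kj,\alpha\beta\gamma}\pa_\gamma u_k,\qquad
P_j=\Box+h_j^{\alpha\beta}\pa^2_{\alpha\beta}
=g_j^{\alpha\beta}\pa^2_{\alpha\beta}.
\]

\begin{lemma}\label{comm}
Assume \eqref{null}. Then $P_jZ^au_j$ is a finite sum of terms
\[
G^{\alpha\beta\gamma}(\pa_\gamma Z^bu_k)(\pa^2_{\alpha\beta}Z^cu_j)
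\quad\mbox{and}\quad
H^{\alpha\beta}(\pa_\alpha Z^bu_k)(\pa_\beta Z^cu_l),
\]
with $|b|+|c|\le|a|$, and with $|c|<|a|$ in the terms of the first kind.
The coefficients are constant and satisfy the null condition unless
$(j,k)=(2,1)$.
\end{lemma}

\begin{proof}
Write $G(v,w)=G^{\alpha\beta\gamma}(\pa_\gamma v)(\pa^2_{\alpha\beta}w)$.
The commutation relation gives
\[
Z_iG(v,w)=G(Z_iv,w)+G(v,Z_iw)+\tilde G(v,w),
\]
where
\[
\tilde G^{\alpha\beta\gamma}X_\alpha X_\beta X_\gamma
=-\frac{d}{ds}\Big|_{s=0}
G^{\alpha\beta\gamma}(e^{sA}X)_\alpha(e^{sA}X)_\beta(e^{sA}X)_\gamma .
\]
Since $e^{sA}$ preserves the null cone, $\tilde G$ satisfies the null
condition if $G$ does. The same computation applies to $H$.
Now $\Box S=(S+2)\Box$, and the other $Z_i$ commute with $\Box$. Apply the
factors of $Z^a$ to \eqref{sys} one at a time, with $S+2$ in place of $S$.
The quasi-linear terms with $|c|=|a|$ arise only when every vector field
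falls on the second factor, and they add up to
$h_j^{\alpha\beta}\pa^2_{\alpha\beta}Z^au_j$.
\end{proof}

\begin{lemma}\label{ident}
We have $|Zv|^2=\mu^2|\pa v|^2+2tr|Tv|^2$. Consequently,
\begin{equation}\label{two}
\mu|\pa v|\le|Zv|,\qquad
\lambda|Tv|\le2|Zv|,\qquad
|Zv|^2\le\mu^2|\pa v|^2+\lambda^2|Tv|^2.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares, with $\sum_{i<k}(\Omega_{ik}v)^2
=r^2(|\nabla v|^2-(\pa_rv)^2)$, we find
\[
|Zv|^2=\lambda^2|\pa v|^2+4tr(\pa_tv)(\pa_rv),\qquad
|Tv|^2=|\pa v|^2+2(\pa_tv)(\pa_rv).
\]
All the assertions follow from $\lambda^2=\mu^2+2tr$ and
$|Tv|^2\le2|\pa v|^2$.
\end{proof}

\begin{lemma}\label{sob}
Let $f,f_1,f_2,f_3$ be smooth in $(t,x)$ and compactly supported in $x$. Then
\begin{equation}\label{KS}
(1+t)|f|\lesssim\|f\|_2 .
\end{equation}
If $s_1,s_2,s_3\ge0$ are integers with sum $2$ and $\nu\in\{0,1\}$, then
\begin{equation}\label{tri}
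\int_{\R^3}\lambda^{-\nu}|f_1f_2f_3|\,dx\lesssim
\bigl\|\lambda^{-1-\nu}\mu^{-1/2}|f_1|_{s_1}\bigr\|\,
\|f_2\|_{s_2}\|f_3\|_{s_3}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and put $r_0=(1+t)/2$ and $r_{n+1}=r_n+\langle t-r_n\rangle/2$.
The ball $\{r<r_0\}$ and the shells $\{r_n\le r<r_{n+1}\}$ partition $\R^3$.
On each piece $B$, the functions $\lambda$ and $\mu$ are comparable to
constants $\lambda_B$ and $\mu_B$. Indeed, both are $\simeq1+t$ on the ball.
On a shell we use that they are $1$-Lipschitz in $r$ and that
$\mu\le\lambda$. Moreover $r\simeq\lambda$ on the shells.

Parametrize the ball by $x=r_0y$ with $y\in M=\{|y|<1\}$, and a shell by
$x=(r_n+\sigma(r_{n+1}-r_n))\omega$ with
$(\sigma,\omega)\in M=[0,1)\times S^2$. In both cases the Jacobian is
$\simeq\lambda_B^2\mu_B$. By \eqref{two},
\[
\mu|\pa f|\le|f|_1,\qquad
\mu^2|\pa^2f|\le\mu|Z\pa f|\lesssim\mu|\pa f|+\mu|\pa Zf|\lesssim|f|_2 .
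\]
So for $s\le2$, every derivative of $f$ of order at most $s$ formed from
$\pa_y$, or from $\pa_\sigma$ and the $\Omega_{ik}$, is $O(|f|_s)$.
The embeddings $H^1(M)\subset L^4(M)$ and $H^2(M)\subset L^\infty(M)$ now give
\[
\|f\|_{L^q(B)}\lesssim(\lambda_B\mu_B^{1/2})^{-s/2}
\bigl\|\,|f|_s\bigr\|_{L^2(B)},\qquad(s,q)=(0,2),\ (1,4),\ (2,\infty).
\]
The last case implies \eqref{KS}. By H\"older's inequality,
\[
\int_B\lambda^{-\nu}|f_1f_2f_3|\,dx\lesssim
\lambda_B^{-1-\nu}\mu_B^{-1/2}
\prod_{i=1}^3\bigl\|\,|f_i|_{s_i}\bigr\|_{L^2(B)}.
\]
Bound the factor with $i=3$ by $\|f_3\|_{s_3}$, and sum over $B$ by the
Cauchy--Schwarz inequality. This gives \eqref{tri}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Replacing both $\eta$ and $\delta$ by $\min\{\eta,\delta,1/8\}$, we may assume
that $\eta=\delta\le1/8$. Choose $\varepsilon_0>0$ so that
$|\pa u|\le2\varepsilon_0$ implies
\begin{equation}\label{hsmall}
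\sum_{\alpha,\beta}|h_j^{\alpha\beta}|\le\frac12,\qquad j=1,2.
\end{equation}
In this range \eqref{sys} is a symmetric hyperbolic system for $\pa u$, and
the classical local theory gives the following (see
\cite[Theorems 2.1 and 2.2]{Majda} and \cite[Section 6.4]{Hor}).
For $C_0^\infty$ data with $|\pa u(0)|\le\varepsilon_0$ there is a unique
smooth solution, which obeys $|\pa u|<2\varepsilon_0$ on a maximal interval
$[0,T^*)$. Its support is bounded on each compact subinterval. If
$|\pa u|\le\varepsilon_0$ and $\pa^2u$ is bounded on $[0,T^*)\times\R^3$, then
$T^*=\infty$. By the Sobolev embedding theorem, our data satisfy
$|\pa u(0)|\le\varepsilon_0$ when $\varepsilon$ is small. From now on
$0\le t<T^*$.

We use the energy current of $P_j$,
\[
J_j^\alpha[v]=2g_j^{\alpha\beta}(\pa_\beta v)(\pa_tv)
-\delta^\alpha_0\,g_j^{\beta\gamma}(\pa_\beta v)(\pa_\gamma v),
\]
where $\delta_0^\alpha$ is the Kronecker symbol. The mixed terms cancel in
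$J_j^0$, so \eqref{hsmall} gives
$\frac12|\pa v|^2\le J_j^0[v]\le\frac32|\pa v|^2$. The weights are
\[
\theta_1=1+(1+t)^{-2\delta},\qquad\theta_2=(1+t)^{-2\delta},\qquad
\phi=1+\int_{t-r}^\infty\langle s\rangle^{-1-2\delta}ds .
\]
Note that $1\le\phi\lesssim1$, and that $\theta_1$, $\theta_2$ have the same
derivative. Define
\begin{align*}
\cE(t)&=\sum_{j=1}^2\sum_{|a|\le3}\int_{\R^3}
\theta_j\phi\,J_j^0[Z^au_j]\,dx,\\
\cD(t)&=\sum_{j=1}^2\sum_{|a|\le3}\int_{\R^3}d_j[Z^au_j]\,dx,\\
d_j[v]&=(1+t)^{-1-2\delta}|\pa v|^2+\theta_j\mu^{-1-2\delta}|Tv|^2 .
\end{align*}
Then
\begin{equation}\label{equiv}
\cE\simeq\|\pa u_1\|_3^2+(1+t)^{-2\delta}\|\pa u_2\|_3^2,
\end{equation}
and
\begin{equation}\label{du}
\|\pa u\|_3\lesssim(1+t)^\delta\cE^{1/2},\qquad
\|\pa u\|_3\lesssim(1+t)^{1/2+\delta}\cD^{1/2}.
\end{equation}
The last inequality in \eqref{two}, with $\mu\le\lambda$ and
$\theta_j\ge(1+t)^{-2\delta}$, yields
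\[
\lambda^{-4}\mu^{-1}|Zv|^2
\le\lambda^{-3}|\pa v|^2+\lambda^{-2+2\delta}\mu^{-1-2\delta}|Tv|^2
\lesssim(1+t)^{-2+4\delta}d_j[v].
\]
Taking $v=Z^au_j$, we see that $\cD$ controls the additional vector field:
\begin{equation}\label{key}
\bigl\|\lambda^{-2}\mu^{-1/2}|Zu|_3\bigr\|
\lesssim(1+t)^{-1+2\delta}\cD^{1/2}.
\end{equation}

\begin{proposition}\label{prop}
There is a constant $C_1$, depending only on $\delta$ and the coefficients,
such that $\cE'+\delta\cD\le C_1\cE^{1/2}\cD$ on $[0,T^*)$.
\end{proposition}

\begin{proof}
Fix $j$ and $|a|\le3$. Let $v=Z^au_j$ and $J=J_j[v]$.

\emph{Step 1: the energy identity.}
Put $\xi_\alpha=\pa_\alpha(t-r)$, so that $\xi=(1,-x/r)$ lies on the null
cone. With $T_0=0$ we have $\pa_\alpha=\xi_\alpha\pa_t+T_\alpha$.
Direct computation gives
\begin{align*}
\pa_\alpha J^\alpha&=2(P_jv)(\pa_tv)
+2(\pa_\alpha h_j^{\alpha\beta})(\pa_\beta v)(\pa_tv)
-(\pa_th_j^{\alpha\beta})(\pa_\alpha v)(\pa_\beta v),\\
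\xi_\alpha J^\alpha&=g_j^{\alpha\beta}\xi_\alpha\xi_\beta(\pa_tv)^2
-g_j^{\alpha\beta}(T_\alpha v)(T_\beta v)
\ge h_j^{\alpha\beta}\xi_\alpha\xi_\beta(\pa_tv)^2+\tfrac12|Tv|^2,
\end{align*}
where the inequality uses \eqref{hsmall}. The function $\phi$ is Lipschitz,
and
\[
\pa_\alpha(\theta_j\phi J^\alpha)=\theta_j\phi\,\pa_\alpha J^\alpha
-2\delta(1+t)^{-1-2\delta}\phi J^0
-\theta_j\mu^{-1-2\delta}\xi_\alpha J^\alpha .
\]
Integration in $x$ gives
\begin{equation}\label{en}
\frac{d}{dt}\int\theta_j\phi J^0dx+\delta\int d_j[v]\,dx
\le C\theta_j\int R\,dx,
\end{equation}
where
$R=|\pa_\alpha J^\alpha|+|h_j^{\alpha\beta}\xi_\alpha\xi_\beta|(\pa_tv)^2$.

\emph{Step 2: the pointwise bound for $R$.}
By Lemma \ref{comm}, $R$ is at most a finite sum of absolute values of the
expressions
\begin{gather*}
G^{\alpha\beta\gamma}(\pa_\gamma Z^bu_k)(\pa^2_{\alpha\beta}Z^cu_j)(\pa_tv),
\qquad
H^{\alpha\beta}(\pa_\alpha Z^bu_k)(\pa_\beta Z^cu_l)(\pa_tv),\\
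G^{\alpha\beta\gamma}(\pa^2_{\alpha\gamma}u_k)(\pa_\beta v)(\pa_tv),
\qquad
G^{\alpha\beta\gamma}(\pa^2_{0\gamma}u_k)(\pa_\alpha v)(\pa_\beta v),\\
G^{\alpha\beta\gamma}\xi_\alpha\xi_\beta(\pa_\gamma u_k)(\pa_tv)(\pa_tv),
\end{gather*}
with $b,c$ as in that lemma, and with coefficients that satisfy the null
condition unless $(j,k)=(2,1)$. Each expression has three factors. Give a
factor $\pa Z^bu_k$ the order $|b|$, and a factor $\pa^2Z^bu_k$ the order
$|b|+1$. A factor of order $n$ is then $O(|\pa u_k|_n)$, and in every
expression the three orders satisfy
\begin{equation}\label{orders}
n_1,n_2,n_3\le3,\qquad n_1+n_2+n_3\le7.
\end{equation}

If $(j,k)=(2,1)$, the first factor is a derivative of $u_1$, and we simply
bound the expression by a multiple of
\begin{equation}\label{bad}
|\pa u_1|_{n_1}|\pa u|_{n_2}|\pa u|_{n_3}.
\end{equation}
Suppose that $(j,k)\ne(2,1)$. We have
$\pa^2_{\alpha\beta}=\xi_\alpha\xi_\beta\pa_t^2
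+\xi_\alpha T_\beta\pa_t+T_\alpha\pa_\beta$, so by \eqref{two}, for any $w$,
\[
\pa_\alpha w=\xi_\alpha\pa_tw+O(\lambda^{-1}|Zw|),\qquad
\pa^2_{\alpha\beta}w=\xi_\alpha\xi_\beta\pa_t^2w+O(\lambda^{-1}|Z\pa w|).
\]
Thus a factor of order $n$ differs from its leading term by
$O(\lambda^{-1}|Zu|_n)$, and the leading term is again $O(|\pa u|_n)$.
Replace the three factors by their leading terms, one after another.
The result is a multiple of
$G^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$ or of
$H^{\alpha\beta}\xi_\alpha\xi_\beta$, and so it vanishes. The expression is
therefore bounded by the three errors. After relabelling the orders, each
error is at most a multiple of
\begin{equation}\label{good}
\lambda^{-1}|Zu|_{n_1}|\pa u|_{n_2}|\pa u|_{n_3}.
\end{equation}

\emph{Step 3: integration.}
By \eqref{orders} there are integers $s_i\ge0$ with $s_1+s_2+s_3=2$ and
$n_i+s_i\le3$. We apply \eqref{tri} with these $s_i$ to the components of the
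three factors. For \eqref{good} we take $\nu=1$ and use $\theta_j\le2$,
\eqref{key} and both parts of \eqref{du}. The contribution to \eqref{en} is
\[
\lesssim\bigl\|\lambda^{-2}\mu^{-1/2}|Zu|_3\bigr\|\,\|\pa u\|_3^2
\lesssim(1+t)^{-1/2+4\delta}\cE^{1/2}\cD\le\cE^{1/2}\cD,
\]
because $\delta\le1/8$. The terms \eqref{bad} occur only for $j=2$, so they
carry the weight $\theta_2=(1+t)^{-2\delta}$. We take $\nu=0$ and use
\eqref{equiv} and the second part of \eqref{du}. Their contribution is
\[
\lesssim(1+t)^{-1-2\delta}\|\pa u_1\|_3\|\pa u\|_3^2\lesssim\cE^{1/2}\cD .
\]
Summing \eqref{en} over $j$ and $a$ proves the proposition.
\end{proof}

We can now prove the theorem. By \eqref{equiv},
$\cE(0)^{1/2}\simeq W_4(u_1(0))+W_4(u_2(0))$. Take $\varepsilon$ so small
that $C_1\cE(0)^{1/2}<\delta/2$. As long as $C_1\cE^{1/2}\le\delta/2$,
Proposition \ref{prop} gives $\cE'\le-\delta\cD/2$. So $\cE$ never reaches
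this threshold, and
\begin{equation}\label{mono}
\cE(t)+\frac\delta2\int_0^t\cD(\tau)\,d\tau\le\cE(0),\qquad0\le t<T^*.
\end{equation}
By \eqref{KS} and \eqref{du},
\[
|\pa u|+|\pa^2u|\lesssim(1+t)^{-1}\|\pa u\|_3
\lesssim\cE(0)^{1/2}\lesssim\varepsilon .
\]
Hence $T^*=\infty$ if $\varepsilon$ is small. Finally, \eqref{est} follows
from \eqref{equiv} and \eqref{mono}, since $\theta_1\ge1$ and
$\theta_2\ge(1+T)^{-2\delta}$ on $[0,T]$. \qed

\section{Proof of Theorem \ref{high}}

Again let $\delta\le1/8$. Define $\tilde\cE$ and $\tilde\cD$ like $\cE$ and
$\cD$, but with the sums over $|a|\le4$. Then \eqref{equiv}, \eqref{du} and
\eqref{key} hold for $\tilde\cE$, $\tilde\cD$ with the index $4$ in place of
$3$. Steps 1 and 2 are unchanged, except that \eqref{orders} becomes
$n_i\le4$ and $n_1+n_2+n_3\le9$. Choose $s_i\ge0$ with sum $2$ and
$n_i+s_i\le4$. The three numbers $n_i+s_i$ add up to at most $11$, so one of
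them is at most $3$. As in Step 3, the terms \eqref{good} contribute at most
a multiple of
\[
\bigl\|\lambda^{-2}\mu^{-1/2}|Zu|_3\bigr\|\,\|\pa u\|_4^2
+\bigl\|\lambda^{-2}\mu^{-1/2}|Zu|_4\bigr\|\,\|\pa u\|_3\|\pa u\|_4
\lesssim(\cD\tilde\cD\tilde\cE)^{1/2},
\]
and the terms \eqref{bad} at most a multiple of
\[
(1+t)^{-1-2\delta}\bigl(\|\pa u_1\|_3\|\pa u\|_4^2
+\|\pa u_1\|_4\|\pa u\|_3\|\pa u\|_4\bigr)
\lesssim\cE^{1/2}\tilde\cD+(\cD\tilde\cD\tilde\cE)^{1/2}.
\]
Young's inequality gives
\[
\tilde\cE'+\delta\tilde\cD
\le\Bigl(C\cE^{1/2}+\frac\delta2\Bigr)\tilde\cD+C\cD\tilde\cE .
\]
For small $\varepsilon$ we have $C\cE^{1/2}\le\delta/2$ by \eqref{mono}, and
so $\tilde\cE'\le C\cD\tilde\cE$. Using \eqref{mono} once more, we conclude
that
\[
\tilde\cE(t)\le\tilde\cE(0)\exp\bigl(2C\cE(0)/\delta\bigr)
\lesssim\tilde\cE(0),
\]
which is the assertion. \qed

\end{document}
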